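\documentclass[11pt,reqno]{amsart}
\usepackage{times,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\F{{\mathbb F}}
\def\cC{{\mathcal C}}
\def\cM{{\mathcal M}}
\def\cS{{\mathcal S}}
\def\mfB{{\mathfrak B}}
\def\bb{{\mathbf b}}
\def\cc{{\mathbf c}}
\def\xx{{\mathbf x}}
\def\zero{{\mathbf 0}}
\def\ktr{\kappa_{\mathrm{trellis}}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\pw}{pw}

\title[The gap between trellis complexity and treewidth]
{A Short Proof of the Gap between Trellis Complexity and Treewidth of Linear Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A linear code can be realized on a tree by placing state spaces on the
edges and local constraint codes at the nodes. The treewidth of the code
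is the smallest bound on the local constraint dimensions that such a
realization can meet. Trellises are the realizations whose tree is a path.

Kashyap settled a conjecture of Forney by constructing, over every finite
field, codes of treewidth two whose trellis constraint complexity grows
logarithmically with length. His proof rests on two theorems about widths
of matroids. We prove the same bounds for the same codes directly from the
definition of a realization. The codes come from graphs, and we show that
the information symbols determined at each node of an arbitrary realization
form the bags of a tree decomposition of the graph. The only linear algebra
required is one comparison of dimensions.
\end{abstract}

\maketitle

\section{Introduction}

A realization of a code on a cycle-free graph yields an exact
maximum-likelihood decoder, whose cost is governed by the dimensions of the
local constraint codes \cite{wiberg},\cite{For01}. The largest of these
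dimensions is called the constraint complexity. Minimizing it over all trees
gives the treewidth $\kappa(\cC)$ of a code $\cC$, and minimizing it over
conventional trellises gives a quantity $\ktr(\cC)\geq\kappa(\cC)$.
Forney \cite{For03} asked how far apart the two can be, and his
Conjecture~3 proposed that the difference is unbounded.

Kashyap \cite[Corollary~6.4]{Kas07} proved this conjecture. Over every
finite field, he found codes $\cC_i$ of length $12(2^i-1)+2$ with
$\kappa(\cC_i)=2$ and $\ktr(\cC_i)\geq\lceil (i+3)/2\rceil$. The value of
the treewidth is obtained from a theorem of Hlin\v{e}n\'y and Whittle on
graphic matroids \cite{HW06},\cite{HW09}; Adler \cite{Adl09} later gave a
short proof of the half of that theorem that yields the upper bound. The
lower bound on $\ktr$ is the harder part. It comes from
\cite[Proposition~3.1]{Kas08}, which extracts a path decomposition of a
graph from an ordering of the coordinates of an associated code. The proof
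there first brings the ordering into a special form by a re-ordering
algorithm, and must control the matroid connectivity function while doing so.

Later work contains related lower bounds. Koutsonas, Thilikos and Yamazaki
\cite{KTY14} studied outerplanar obstructions for matroid pathwidth. Adler
and Kant\'e \cite{AK15} showed that the linear rank-width of a forest equals
its pathwidth. Jeong, Kwon and Oum \cite[Lemma~3.2]{JKO14} gave a short
induction, based on ranks of block-triangular matrices, that produces graphs
of logarithmic linear rank-width. To obtain Kashyap's theorem from arguments
of this kind, one must also translate cut-ranks into matroid connectivity
\cite{Oum05}, and matroid connectivity into the dimensions of minimal
realizations.

The proof in this paper needs no rank function, no re-ordering and no theory
of minimal realizations. Its idea is the following. Suppose that a code has
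the three symbols $x_u$, $x_v$ and $x_u-x_v$. Any two of them determine the
third. So at the time when a trellis emits the middle one of the three,
$x_u$ and $x_v$ are determined by the past and present, and also by the
present and future. The trellis must therefore hold both values at that
time. When there is such a triple for each edge $uv$ of a graph, the sets of
values held at the successive times form a path decomposition of the graph.

The codes, and the plan of comparing them with the pathwidth of trees, are
Kashyap's. The splitting of configurations in Lemma~\ref{split} and the
three-subtree argument in Lemma~\ref{trees} are standard, and we include
their proofs. Our contribution is Proposition~\ref{visible}, which connects
the two.

Section~\ref{background} fixes the definitions. Section~\ref{vis_section}
turns realizations into decompositions of graphs, and
Section~\ref{gap_section} deduces Kashyap's theorem. These three sections
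are self-contained. Section~\ref{more_section} records two by-products,
including a counterexample to the conjecture in \cite{Kas07} that the gap is
at most logarithmic in the length. An appendix gives a short proof of the
state-merging theorem of \cite{Kas07}.

\section{Background on Tree Realizations}\label{background}

Throughout, $\F$ is any finite field, and a code on the finite index set $I$
is a subspace $\cC\subseteq\F^I$. We speak of the \emph{nodes} of a tree
that carries a realization or a decomposition, and of the \emph{vertices}
of any other graph.

\subsection{Tree Realizations}
A \emph{tree model} consists of a tree $T$, a map $\omega:I\to V(T)$, a
vector space $\cS_f$ of \emph{states} for each edge $f$ of $T$, and a
\emph{local constraint}
$$
C_z\ \subseteq\ \F^{\omega^{-1}(z)}\oplus\bigoplus_{f\ni z}\cS_f
$$
for each node $z$, which is required to be a subspace. A
\emph{configuration} $\bb$ assigns a symbol in $\F$ to each index and a
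state to each edge. We write $\bb|_z$ for the part of $\bb$ consisting of
the symbols placed at $z$ and the states on the edges at $z$. The
configuration is \emph{valid} if $\bb|_z\in C_z$ for every $z$. The valid
configurations form a vector space $\mfB$. The model is a
\emph{realization} of $\cC$ if the projection of $\mfB$ onto $I$ is $\cC$.

The \emph{treewidth} $\kappa(\cC)$ is the minimum of $\max_z\dim C_z$ over
all realizations of $\cC$. The same minimum, restricted to realizations in
which $T$ is a path and $\omega$ is a bijection, is denoted by
$\ktr(\cC)$.\footnote{One may instead take these minima over minimal
realizations only, as in \cite[Section~6.1]{Kas07}. The values are the same,
by Theorem~\ref{merge}.}

We need just one fact about realizations: a valid configuration that
vanishes at a node falls apart there. This is the usual cut-set observation;
compare \cite{wiberg},\cite{For01} and \cite[Lemma~2.1]{Kas07}.

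\begin{lemma}\label{split}
Let $\bb\in\mfB$ satisfy $\bb|_z=\zero$. Then $\bb=\sum_K\bb^K$, where $K$
runs over the components of $T-z$, each $\bb^K$ is valid, and
$\bb^K|_y=\zero$ for every node $y\notin K$.
\end{lemma}

\begin{proof}
Let $\bb^K$ agree with $\bb$ on the symbols placed in $K$ and on the edges
of $K$, and be zero elsewhere. Since $\bb|_z=\zero$, these configurations
sum to $\bb$, and $\bb^K|_y=\bb|_y$ for $y\in K$. For $y\notin K$ we have
$\bb^K|_y=\zero$. Thus $\bb^K$ satisfies every local constraint.
\end{proof}

\subsection{Decompositions of Graphs}
A \emph{tree decomposition} of a graph $G$ is a tree $T$ with a \emph{bag}
$\beta(z)\subseteq V(G)$ at each node $z$, such that
\begin{itemize}
\item[(T1)] each vertex lies in some bag;
\item[(T2)] any two adjacent vertices lie in a common bag;
\item[(T3)] $\beta(y)\cap\beta(y')\subseteq\beta(z)$ whenever $z$ is on the
path from $y$ to $y'$.
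\end{itemize}
It is a \emph{path decomposition} if $T$ is a path. The least possible size
of the largest bag is $\tw(G)+1$ for tree decompositions and $\pw(G)+1$ for
path decompositions; this defines the treewidth and pathwidth of $G$.

\section{From Realizations to Decompositions}\label{vis_section}

Let $G$ be a nonempty simple graph, with its edges oriented arbitrarily.
Given $\xx=(x_v)\in\F^{V(G)}$, put $x_e=x_u-x_v$ for each edge $e=(u,v)$.
The code $\cC(G)$ has one codeword for each $\xx$, obtained by writing down
each of the symbols
$$
x_a,\qquad a\in V(G)\cup E(G),
$$
twice. Up to the signs of its coordinates, this is the code
$\cC[\overline{G}]$ of \cite{Kas07}, where $\overline G$ is formed by
joining a new vertex to all of $G$ and doubling every edge. We repeat the
symbols only so as to have Kashyap's codes; the argument does not use the
repetition.

Fix any realization of $\cC(G)$, on a tree $T$. Write $\omega(a)$ for the
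node carrying the first copy of $x_a$, and $x_a(\bb)$ for the value of that
symbol in $\bb$. Call a vertex $v$ of $G$ \emph{visible} at the node $z$ if
$$
x_v(\bb)=0\quad\text{for all $\bb\in\mfB$ with $\bb|_z=\zero$}.
$$
By linearity, this says that $\bb|_z$ determines $x_v(\bb)$. Let $\beta(z)$
be the set of vertices visible at $z$.

\begin{proposition}\label{visible}
The sets $\beta(z)$ are the bags of a tree decomposition of $G$ on $T$, and
$|\beta(z)|\leq\dim C_z$ for every node $z$.
\end{proposition}

\begin{proof}
The vector $(x_v(\bb),\,v\in\beta(z))$ is a linear function of
$\bb|_z\in C_z$. It takes every value in $\F^{\beta(z)}$, because $\xx$ is
arbitrary. Hence $|\beta(z)|\leq\dim C_z$.

Condition (T1) holds since $v$ is visible at $\omega(v)$.

For (T2), let $e=(u,v)$ be an edge. Let $z$ be the median of $\omega(u)$,
$\omega(v)$ and $\omega(e)$, that is, the node common to the three paths
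joining them in pairs. Each component of $T-z$ carries at most one of the
symbols $x_u,x_v,x_e$. Now let $\bb\in\mfB$ vanish at $z$, and split it as
in Lemma~\ref{split}. In each $\bb^K$, at least two of these three symbols
are zero. As $\bb^K$ is valid, it satisfies $x_e=x_u-x_v$, so all three are
zero. Summing over $K$ shows that $u$ and $v$ are visible at $z$.

For (T3), let $v$ be visible at $y$ and $y'$, and let $z$ be on the path
between them. Again split a $\bb\in\mfB$ that vanishes at $z$. Each
component $K$ misses $y$ or $y'$, so $\bb^K$ vanishes at one of these nodes,
and $x_v(\bb^K)=0$. Summing over $K$ shows that $v$ is visible at $z$.
\end{proof}

\section{The Gap between Trellis Complexity and Treewidth}\label{gap_section}

For $i\geq1$, let $Y_i$ be the rooted tree in which the root has three
children, every other non-leaf has two children, and all leaves are at
distance $i$ from the root. It has $3(2^i-1)$ edges. The next bound goes
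back to Robertson and Seymour \cite{RS83}. We prove it by the classical
three-subtree argument \cite{Par78},\cite{EST94}.

\begin{lemma}\label{trees}
Every path decomposition of $Y_i$ has a bag with at least
$\lceil (i+3)/2\rceil$ vertices.
\end{lemma}

\begin{proof}
Number the nodes $1,2,\ldots$ along the path. For a vertex $v$, let $D_v$ be
the subtree consisting of $v$ and its descendants, and let
$w(v)=\max_t|\beta(t)\cap V(D_v)|$. We claim the following.
\begin{itemize}
\item[$(*)$] If $v_1,v_2,v_3$ are descendants of $v$ with disjoint subtrees,
and $w(v_j)\geq k\geq1$ for each $j$, then $w(v)\geq k+1$.
\end{itemize}
Choose $t_j$ so that $\beta(t_j)$ contains $k$ vertices of $D_{v_j}$, and
relabel so that $t_1\leq t_2\leq t_3$. By (T3), the nodes whose bags contain
a given vertex form an interval. By (T2), the intervals of adjacent vertices
intersect. Hence the nodes whose bags meet the connected graph
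$D_v-D_{v_2}$ form an interval. This interval contains $t_1$ and $t_3$, and
therefore $t_2$. So $\beta(t_2)$ contains a $(k+1)$th vertex of $D_v$, which
proves $(*)$.

A non-root vertex $v$ at height $h$ above the leaves has
$w(v)\geq\lceil h/2\rceil+1$. For $h=0$ and $h=1$ this is (T1) and (T2), and
for $h\geq2$ it follows inductively from $(*)$ applied to three
grandchildren. Finally, $(*)$ applied to the children of the root gives a bag
with at least $\lceil (i-1)/2\rceil+2$ vertices.
\end{proof}

We can now prove Kashyap's theorem, with all the parameters given in
\cite{Kas07}.

\begin{theorem}\label{main}
Over any finite field and for every $i\geq1$, the code $\cC_i=\cC(Y_i)$ has
length $12(2^i-1)+2$, dimension $3(2^i-1)+1$ and minimum distance $4$, and
$$
\kappa(\cC_i)=2,\qquad \ktr(\cC_i)\geq\left\lceil\frac{i+3}{2}\right\rceil.
$$
In particular, $\ktr(\cC_i)-\kappa(\cC_i)\to\infty$, at a rate at least
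logarithmic in the length.
\end{theorem}

\begin{proof}
Proposition~\ref{visible} and Lemma~\ref{trees} give the bound on
$\ktr(\cC_i)$. The proposition also gives $\kappa(\cC_i)\geq2$, since some
bag contains both ends of an edge.

For the reverse inequality, let $T$ be $Y_i$ with every edge subdivided, so
that $T$ has a node for each vertex and each edge of $Y_i$. Place both copies
of $x_a$ at the node $a$, and let every state space be $\F$. At a vertex
$v$, require all symbols and states to be equal. At an edge $e=(u,v)$,
require both symbols to equal the state toward $u$ minus the state toward
$v$. This realizes $\cC_i$ with local constraints of dimensions $1$ and $2$.

The length is $2(|V(Y_i)|+|E(Y_i)|)$ and the dimension is $|V(Y_i)|$. If
$\xx\neq\zero$, then at least two of the $x_a$ are nonzero: either two
vertex symbols, or one vertex symbol and the symbol of an incident edge.
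Exactly two are nonzero when $\xx$ is supported on a leaf. As each symbol is
written twice, the minimum distance is $4$.
\end{proof}

With complete ternary trees, the induction is simpler still and the constant
is better. For the tree of height $h$, applying $(*)$ to the three children
of each non-leaf gives a bag with at least $h+1$ vertices. The resulting
code has treewidth $2$ and length $n=2\cdot3^{h+1}-4$, so that
$\ktr>\log_3(n/2)$. The bound of Theorem~\ref{main} is about
$\frac12\log_2n=\log_4 n$.

\section{Further Consequences}\label{more_section}

Proposition~\ref{visible} is sharp for every graph. The first equality below
also follows from \cite{HW06}. The second is obtained in \cite{Kas07} to
within one, and can be deduced exactly from \cite[Proposition~3.1]{Kas08}
together with \cite[Theorem~3.1]{Kal26}. Here a single argument gives both.

\begin{proposition}\label{exact}
For every nonempty simple graph $G$,
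$$
\kappa(\cC(G))=\tw(G)+1\qquad\text{and}\qquad\ktr(\cC(G))=\pw(G)+1.
$$
\end{proposition}

\begin{proof}
The lower bounds are Proposition~\ref{visible}. Conversely, take a tree
decomposition $(T,\beta)$ of $G$. Place each coordinate at a node whose bag
contains the corresponding vertex, or both ends of the corresponding edge.
If $T$ is a path, replace each node by as many consecutive copies as it has
coordinates (possibly none), and give each copy one coordinate. The result
is still a path decomposition, and $\omega$ is now a bijection.

Give the edge $yz$ of $T$ the state space $\F^{\beta(y)\cap\beta(z)}$. A
vector $\xx_z\in\F^{\beta(z)}$ determines the symbols at $z$ and, by
restriction, a state on each edge at $z$. Let $C_z$ be the image of this
linear map, so that $\dim C_z\leq|\beta(z)|$. Every $\xx\in\F^{V(G)}$ gives
a valid configuration. In the other direction, a valid configuration comes
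from vectors $\xx_z$ that agree on the common vertices of adjacent bags. By
(T1) and (T3), they are restrictions of one $\xx\in\F^{V(G)}$. So the model
realizes $\cC(G)$.
\end{proof}

Conjecture~6.1 of \cite{Kas07} states that $\ktr(\cC)-\kappa(\cC)=O(\log n)$
for codes of length $n$. Kashyap later proved a logarithmic bound for the
\emph{ratio} of the two quantities \cite{Kas09}. For the difference, the
conjecture is false.

\begin{corollary}\label{sqrt}
Over any finite field, there are codes $\cC$ of arbitrarily large length $n$
with $\ktr(\cC)-\kappa(\cC)\geq\sqrt{n/42}$.
\end{corollary}

\begin{proof}
Take disjoint sets $A_1,A_2,A_3,B_1,B_2,B_3$ of size $m$. Put
$Q_0=A_1\cup A_2\cup A_3$ and $Q_j=B_j\cup(Q_0-A_j)$ for $j=1,2,3$. Let $G$
be the union of the complete graphs on $Q_0,\ldots,Q_3$. The star with
$Q_0$ at its center and $Q_1,Q_2,Q_3$ at its leaves is a tree decomposition,
so $\kappa(\cC(G))\leq3m$.

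In a path decomposition, each clique $Q_j$ lies in some bag $\beta(t_j)$,
since pairwise intersecting intervals have a common point. By symmetry we
may assume $t_1\leq t_2\leq t_3$. As $A_2\subseteq Q_1\cap Q_3$, the bag
$\beta(t_2)$ contains $Q_2\cup A_2$. Hence $\ktr(\cC(G))\geq4m$. The gap is
thus at least $m$, while $12m\leq n\leq 6m(6m+1)\leq42m^2$.
\end{proof}

\section{Concluding Remarks}

The proof of Proposition~\ref{visible} uses only that the symbols $x_v$ are
independent, and that each edge $uv$ supplies a third symbol such that any
two of the three determine the other. It therefore applies unchanged over
infinite fields, and with $x_u-x_v$ replaced by any linear combination of
$x_u$ and $x_v$ with nonzero coefficients. We have not tried to optimize the
rate of growth in Corollary~\ref{sqrt}.

\appendix

\section{State Merging}

Splitting also gives a short proof of Theorem~3.4 and Corollary~3.5 of
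\cite{Kas07}. Fix a code $\cC$ and a pair $(T,\omega)$. For an edge $f$ of
$T$, let $N_f$ be the span of the codewords supported on one side or the
other of $f$. We recall Forney's construction of the \emph{minimal
realization} $\cM$ \cite{For01},\cite{For03}. Its state spaces are the
quotients $\cC/N_f$, its space of valid configurations is
$$
\mfB^*=\{(\cc,\,(\cc+N_f,\ f\in E(T))):\ \cc\in\cC\},
$$
and its local constraints are the projections $\mfB^*|_z$.

Call a realization \emph{essential} if all its state spaces and local
constraints are the projections of $\mfB$. Any realization is made essential
by shrinking them to these projections. To \emph{merge states at $f$} in an
essential realization is to replace $\cS_f$ by its quotient modulo
$$
W_f=\{\bb|_f:\ \bb\in\mfB,\ \bb|_I\in N_f\},
$$
and the local constraints by their images.

\begin{theorem}\label{merge}
Take any realization of $\cC$ on $(T,\omega)$, make it essential, and merge
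states once at each edge, in any order. The result is $\cM$, and no
dimension increases at any step. Hence $\cM$ minimizes the dimension of every
state space and of every local constraint.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the essential realization we start from. If $\bb\in\mfB$ has
$\bb|_f=\zero$, then its parts on the two sides of $f$ are valid, as in
Lemma~\ref{split}, and so $\bb|_I\in N_f$. Therefore
\begin{equation}\label{phi}
\varphi_f(\bb|_f)=\bb|_I+N_f
\end{equation}
defines a linear map $\varphi_f$ from $\cS_f$ onto $\cC/N_f$. For
$A\subseteq E(T)$, form the model $\Gamma_A$ by applying the maps
$\varphi_f$, $f\in A$, to the state spaces and local constraints of
$\Gamma$. Together, all the maps carry $\mfB$ onto $\mfB^*$, so
$\Gamma_{E(T)}=\cM$.

The maps send valid configurations of $\Gamma$ to valid configurations of
$\Gamma_A$, and those in turn into $\mfB^*$, without changing any symbol.
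Thus $\Gamma_A$ realizes $\cC$. It is essential, because the image of $\mfB$
already projects onto all its state spaces and local constraints. Moreover,
for $f\notin A$, its valid configurations satisfy (\ref{phi}), since they
are sent into $\mfB^*$. The subspace $W_f$ computed in $\Gamma_A$ is
therefore $\ker\varphi_f$. Identifying $\cS_f/\ker\varphi_f$ with $\cC/N_f$,
we see that merging at $f$ turns $\Gamma_A$ into $\Gamma_{A\cup\{f\}}$.
Each such step replaces spaces by linear images, and the last one ends at
$\cM$.
\end{proof}

\end{document}
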